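\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}
\title{Graphs with two queues, one matching\\ and unbounded stack number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct graphs of unbounded stack number that have a $3$-queue layout in which one queue is a matching. The strongest earlier result, due to Leung, used three unrestricted queues. We also construct graphs of unbounded stack number with three queues and maximum degree $6$. This degree is optimal, and it decides a question left open by Eppstein et al. Lastly, we show that an $n$-vertex graph with three queues can have stack number $\Omega(n^{1/9})$. The case of two queues alone remains open.
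\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the two parameters being compared. Throughout, $[n]=\{1,\dots,n\}$.

\begin{defn}
Let $\prec$ be a linear order on the vertices of a graph. Two edges $ab$ and $cd$ \emph{cross} if $a\prec c\prec b\prec d$, and \emph{nest} if $a\prec c\prec d\prec b$. A set of edges is a \emph{stack} if no two of them cross, and a \emph{queue} if no two of them nest. A queue is \emph{strict} \cite{wood} if, in addition, no two of its edges have the same left end or the same right end.
\end{defn}

\begin{defn}
A \emph{$k$-stack layout} of $G$ is a linear order on $V(G)$ together with a partition of $E(G)$ into $k$ stacks. The least $k$ for which one exists is the \emph{stack number} of $G$. Replacing stacks by queues defines \emph{$k$-queue layouts} and the \emph{queue number}.
\end{defn}

Heath, Leighton and Rosenberg \cite{hlr} asked whether either parameter is bounded by a function of the other, and showed that one queue can always be traded for two stacks. Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood \cite{dehmw} found graphs with four queues and unbounded stack number; see \cite{hs} for a shorter proof. Examples of bounded degree followed in \cite{three}. Let $P_n\boxslash P_n\boxslash P_n$ be the graph on $\{0,\dots,n-1\}^3$ in which two points are adjacent when they differ by one of
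\[
e_1,\quad e_2,\quad e_3,\quad e_1+e_2,\quad e_1+e_3,\quad e_2+e_3 .
\]

\begin{thm}[Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood \cite{three}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] The stack number of $P_n\boxslash P_n\boxslash P_n$ is $\Omega(n^{1/3})$.
\item[(b)] Let $\Delta_0$ be the least integer such that some family of graphs of maximum degree $\Delta_0$ has bounded queue number and unbounded stack number. Then $\Delta_0\in\{6,7\}$.
\end{enumerate}
\end{thm}

The layout of $P_n\boxslash P_n\boxslash P_n$ given in \cite{three} has four queues. Leung \cite{leung} brought the number down to three, using the triangulated product $T\boxslash P$ of a tree and a path. Leung's graphs have unbounded degree, and their size comes from repeated Ramsey arguments.

Our main result is that the third queue need only be a matching.

\begin{thm}\label{thm:main}
For every positive integer $s$, some graph of stack number greater than $s$ has a $3$-queue layout in which one of the queues is a matching.
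\end{thm}

A second construction strengthens Leung's theorem in another direction.

\begin{thm}\label{thm:six}
For every positive integer $s$, some graph of stack number greater than $s$ has a layout with three strict queues, and hence has maximum degree at most $6$.
\end{thm}

With Theorem~\ref{thm:known}(b) this gives $\Delta_0=6$. Both numbers in Theorem~\ref{thm:six} are therefore best possible, since a graph with two strict queues has maximum degree at most $4$.

The third result is a short observation, which shows that examples with three queues can have polynomial size.

\begin{thm}\label{thm:poly}
The graph $P_n\boxslash P_n\boxslash P_n$ has queue number at most $3$. Consequently, there are graphs with $O(s^9)$ vertices, queue number at most $3$ and stack number greater than $s$.
\end{thm}

We have not been able to remove the matching from Theorem~\ref{thm:main}, so Leung's question about queue number $2$ is not answered here.

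\subsection{Overview of the proof}

The graph for Theorem~\ref{thm:main} is defined in Section~\ref{sec:notation}. Its main vertices are arranged in levels and columns, and a column is named by many nested indices. Suppose that it has an $s$-stack layout. After the Ramsey arguments of Section~\ref{sec:ramsey}, increasing any one index moves a vertex consistently to the left or to the right. So each main vertex receives a list of signs, one for each depth of nesting.

We count the sign changes in such a list. In Section~\ref{sec:hex}, a hexagonal grid on the lower levels shows that there are $O(s^3)$ of them. In Section~\ref{sec:main}, the upper levels and a parity argument give a column with more. The tools for both parts are in Section~\ref{sec:seq}.

The lower bound for Theorem~\ref{thm:six} is an independent counting argument, given in Section~\ref{sec:six}. All the queue layouts are collected in Section~\ref{sec:queue}.

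\subsection{Comparison with the case of \texorpdfstring{$T\boxslash P$}{a tree times a path}}

The proofs in \cite{dehmw,leung} extract monotone sequences of vertices, label the points of a hexagonal grid by the directions of these sequences, and use a Hex-type argument to find interleaving sequences whose edges must cross. We take the following ideas from earlier work.
\begin{itemize}
\item Bundles, rainbows and fans, and the way interleaving passes along them, come from \cite[Section 2]{leung}, which builds on \cite{dehmw}. We reprove what we need for sequences of length three.
\item Lemma~\ref{lem:persist}, which compares directions at consecutive depths, is our version of the consistency lemma in \cite[Section 4.4]{leung}.
\item The use of overlapping triangles to force crossings, in Lemmas~\ref{lem:cut} and~\ref{lem:sixlower}, comes from \cite{three}.
\item The parent edges of Section~\ref{sec:notation} join a vertex to a whole copy of a smaller structure. A similar recursion is used for cooperative colourings in \cite{coop}.
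\end{itemize}
The main differences are these.
\begin{itemize}
\item In $T\boxslash P$ each direction of the hexagonal grid takes its own queue. One direction of our grid joins consecutive vertices, so the whole grid fits in two queues.
\item Our grid gives no contradiction by itself. It supplies a path through all the columns of a slice that passes over each point of the layout a bounded number of times. This limits how often the layout can reverse nested groups of columns.
\item The reversals are forced one depth at a time. Each step could lose one sign change, but we can prescribe the parity of the total, and so nothing is lost.
\end{itemize}

\section{Monotone sequences}\label{sec:seq}

In this section we fix any graph with an $s$-stack layout. Its order is $\prec$, and the \emph{colour} of an edge is the stack containing it. A \emph{sequence} is a triple $A=(a_1,a_2,a_3)$ of distinct vertices.

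\begin{defn}
A family of sequences is \emph{homogeneous} if distinct members are disjoint and, for any members $A$ and $B$ (possibly equal), whether $a_i\prec b_j$ depends only on the sign of $i-j$. A vertex is \emph{external} if it belongs to no member and does not lie between $a_1$ and $a_3$ for any member $A$.
\end{defn}

All sequences below belong to one homogeneous family. Each is monotone, and its \emph{direction} is $+$ if it increases and $-$ if it decreases. We say that $A$ and $B$ \emph{interleave}, written $A\approx B$, if $b_2$ lies between $a_1$ and $a_3$.

\begin{prop}\label{prop:inter}
\leavevmode
\begin{enumerate}
\item[(a)] Interleaving is an equivalence relation, and interleaving sequences have the same direction.
\item[(b)] If $A\not\approx B$, then one of them lies wholly before the other.
\item[(c)] If $A$ lies wholly before $B$, and $A'\approx A$ and $B'\approx B$, then $A'$ lies wholly before $B'$.
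\end{enumerate}
\end{prop}

\begin{proof}
(a) Reflexivity follows from monotonicity. Let $A\approx B$, and by symmetry let $a_1\prec b_2\prec a_3$. Homogeneity gives $a_i\prec b_j$ and $b_i\prec a_j$ whenever $i<j$. In particular $b_1\prec a_2\prec b_3$, so $B$ increases and $B\approx A$. If also $B\approx C$, the same inequalities hold for $B$ and $C$. Then $a_1\prec b_2\prec c_3$ and $c_1\prec b_2\prec a_3$, and homogeneity gives $a_1\prec c_2\prec a_3$.

(b) The vertex $b_2$ is on the same side of each of $a_1,a_2,a_3$, and these three comparisons cover all signs of $i-j$.

(c) By (a) we have $A'\not\approx B'$. Since $a'_2$ is between $a_1$ and $a_3$, and $b'_2$ is between $b_1$ and $b_3$, we have $a'_2\prec b'_2$. Now apply (b).
\end{proof}

\begin{defn}
Sequences $A$ and $B$ are \emph{related} in colour $c$ if $a_1b_1,a_2b_2,a_3b_3$ are edges of colour $c$. A related pair is a \emph{bundle} if the two directions agree, and a \emph{rainbow} otherwise. The sequence $A$ is \emph{fanned} to $r$ in colour $c$ if $r$ is external and $a_1r,a_2r,a_3r$ are edges of colour $c$.
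\end{defn}

\begin{prop}\label{prop:fold}
\leavevmode
\begin{enumerate}
\item[(a)] The two sequences of a bundle interleave.
\item[(b)] If $(A,B)$ and $(A',B')$ are rainbows of the same colour and $A\approx A'$, then $B\approx B'$.
\item[(c)] If $A$ and $A'$ are fanned to $r$ and $r'$ in the same colour and $A\approx A'$, then $r=r'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $(A,B)$ is a bundle and one sequence lies wholly before the other, then $a_1b_1$ crosses $a_2b_2$.

(b) Since $A\not\approx B$ and their directions differ, $a_1b_1$ and $a_3b_3$ nest. The vertex $a'_2$ lies between the ends of exactly one of these two edges. So does $b'_2$, because $a'_2b'_2$ crosses neither and shares an end with neither. Hence $b'_2$ is between $a_1$ and $a_3$, or between $b_1$ and $b_3$. The first case gives $B'\approx A\approx A'$, which is impossible for a rainbow.

(c) By symmetry assume $a_1\prec a'_2\prec a_3\prec r$. If $a_3\prec r'\prec r$, then $a'_2r'$ crosses $a_3r$. If $r'\prec a_1$ or $r\prec r'$, then $a'_2r'$ crosses $a_1r$. As $r'$ is external, only $r'=r$ remains.
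\end{proof}

\begin{defn}
A \emph{chain} of length $m$ consists of sequences $A_0,\dots,A_m$, each related to the next, and a vertex $r$ to which $A_m$ is fanned. We call $r$ its \emph{end}. Its \emph{signature} records the colour of the fan and, for each of the $m$ steps, either that the step is a bundle or the colour of its rainbow.
\end{defn}

Chains of length $m$ have at most $s(s+1)^m$ signatures.

\begin{lem}\label{lem:chain}
If two chains have the same signature and their first sequences interleave, then they have the same end.
\end{lem}

\begin{proof}
By induction the $t$-th sequences of the two chains interleave for every $t$: use Proposition~\ref{prop:fold}(a) and transitivity at a bundle, and Proposition~\ref{prop:fold}(b) at a rainbow. Proposition~\ref{prop:fold}(c) finishes the proof.
\end{proof}

\section{Notations}\label{sec:notation}

\subsection{Constants}

Fix $s$. Put $h=s(s+1)+1$, choose an \emph{even} integer $R\ge 13s^3+h+3$, and put
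\[
L=Rh,\qquad K=s(s+1)^L+1 .
\]
Let $N$ be large in terms of these constants, and let $M$ be large in terms of $N$ and $s$. The only requirements on $N$ and $M$ come from Section~\ref{sec:ramsey}.

\subsection{Columns}

Let $Y_0$ be a one-element set. For $1\le j\le L$ let
\[
Y_j=\{(k,i,y_1,\dots,y_k): k\in[K],\ i\in[N],\ y_1,\dots,y_k\in Y_{j-1}\},
\]
ordered lexicographically. The \emph{columns} are the elements of $[M]\times Y_L$, again ordered lexicographically. The columns with a given first entry form a \emph{slice}.

A column $x$ has \emph{tails} $x^{(j)}\in Y_j$ for $0\le j\le L$. Here $x^{(L)}$ is the second entry of $x$, and $x^{(j-1)}$ is the last entry of $x^{(j)}$. For $1\le j\le L$ we write $k_j(x)$ and $i_j(x)$ for the first two entries of $x^{(j)}$. We write $i_{L+1}(x)$ for the slice number.

\begin{defn}
A \emph{$j$-block} is a maximal set of columns that agree outside the tail $x^{(j)}$. For $j\ge1$, a \emph{$j$-part} consists of the columns in a $j$-block with a given value of $k_j$. If $x^{(j)}=(k,i,y_1,\dots,y_k)$ with $k\ge2$, then the \emph{$j$-parent} $\pi_j(x)$ is obtained from $x$ by replacing this tail with $(k-1,i,y_1,\dots,y_{k-1})$.
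\end{defn}

The following is immediate from the lexicographic order.

\begin{fact}\label{fact:order}
Blocks and parts are intervals of columns, and each $j$-block is an ordered copy of $Y_j$. Wherever $\pi_j$ is defined, $\pi_j(x)<x$, and $x<x'$ implies $\pi_j(x)\le\pi_j(x')$.
\end{fact}

\subsection{The graph \texorpdfstring{$G$}{G}}

The \emph{levels} are the integers $\ell$ with $1-h\le\ell\le 2L$. For each level $\ell$ and column $x$, the graph $G$ has a \emph{main vertex} $(\ell,x)$ and a \emph{twin} $(\ell,x)'$. It also has a \emph{root} $r_\ell$ for each level, and a root $r_P$ for each $j\in[L]$ and each $j$-part $P$.

Let $x^+$ be the column following $x$ in its slice, if there is one. The edges are as follows, whenever both ends are defined.
\begin{enumerate}
\item (\emph{Vertical}) $(\ell,x)\sim(\ell+1,x)$.
\item (\emph{Horizontal}) $(\ell,x)\sim(\ell,x^+)$ for $\ell\le0$.
\item (\emph{Diagonal}) $(\ell,x)\sim(\ell+1,x^+)$ for $\ell<0$.
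\item (\emph{Parent}) $(j,x)\sim(j,\pi_j(x))$ for $j\in[L]$.
\item (\emph{Fan}) $(\ell,x)'\sim r_\ell$, and $(L+j,x)\sim r_P$ for $j\in[L]$, where $P$ is the $j$-part of $x$.
\item (\emph{Matching}) $(\ell,x)\sim(\ell,x)'$.
\end{enumerate}
Until the end of Section~\ref{sec:main} we assume, for a contradiction, that $G$ has an $s$-stack layout.

\subsection{Indexing \texorpdfstring{$G$}{G}}

The entries of a column that range over $[N]$, at any depth of nesting, are its \emph{indices}. Each has an \emph{address}, which is a word over $[K]$. In $(k,i,y_1,\dots,y_k)$ the index $i$ has the empty address, and an index with address $\alpha$ in $y_\kappa$ has address $\kappa\alpha$. The number of addresses does not depend on $N$. We count the slice number as one more index, with an address of its own.

For $1\le j\le L+1$, let $\alpha_j(x)$ be the address of $i_j(x)$. For $j\le L$ this address is constant on each $j$-block. Erasing the values of all the indices of $x$ leaves its \emph{shape}.

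Each vertex is determined by a \emph{type} and the values of its indices.
\begin{itemize}
\item The vertices $(\ell,x)$ and $(\ell,x)'$ have the indices of $x$. The type records $\ell$, the shape of $x$, and whether the vertex is a twin.
\item If $P$ is the $j$-part of $x$, then $r_P$ has the indices of $x$ outside $x^{(j)}$. Its type records $j$, $k_j(x)$ and the shape of $x$ outside $x^{(j)}$. In particular $r_P$ has an index at $\alpha_{j+1}(x)$ and none at $\alpha_j(x)$.
\item The root $r_\ell$ has no indices, and has a type of its own.
\end{itemize}

Call the vertical, parent, fan and matching edges \emph{regular}. The next fact can be read off from their definitions.

\begin{fact}\label{fact:regular}
The two ends of a regular edge have the same value at every address they share. Changing the value at one address, in each end that has this address, gives another regular edge.
\end{fact}

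\section{Ramsey arguments on \texorpdfstring{$G$}{G}}\label{sec:ramsey}

We use the following case of the product Ramsey theorem \cite[Section 5.1]{grs}.

\begin{thm}\label{thm:ramsey}
For all $d$ and $c$, the following holds for all sufficiently large $n$. If the $d$-tuples of $2$-element subsets of $[n]$ are divided into $c$ classes, then there are $4$-element sets $S_1,\dots,S_d\subseteq[n]$ such that all the tuples $(p_1,\dots,p_d)$ with $p_t\subseteq S_t$ for every $t$ lie in one class.
\end{thm}

\subsection{Pass to three slices}

\begin{prop}\label{prop:pass1}
There are three slices, which we renumber $1,2,3$ in order, with the following properties. The sequences obtained by letting the slice number of a vertex run through $1,2,3$ form a homogeneous family. Every $r_\ell$ is external to it. Corresponding edges in the three slices, including the edges to the roots $r_\ell$, have the same colour.
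\end{prop}

\begin{proof}
Classify a pair of slices by the order and edge colours induced on their vertices together with the roots $r_\ell$. Here we record only whether a slice number is the smaller or the larger of the pair, so the number of classes does not depend on $M$. Apply Theorem~\ref{thm:ramsey} with $d=1$, and discard the last of the four slices. Any two remaining slices form a pair in the common class, and each one alone is the smaller member of such a pair. This gives all the claims.
\end{proof}

For a main vertex $v$ in slice $2$, let $D(v)$ be the direction of the sequence through $v$ in this family.

\begin{lem}\label{lem:short}
A path of main vertices in slice $2$ on which $D$ is constant meets fewer than $h$ levels.
\end{lem}

\begin{proof}
Consecutive vertices of the path give a bundle, so all its sequences interleave. The sequence through $(\ell,x)$ starts a chain of length $1$ that goes through the twin $(\ell,x)'$ and ends at $r_\ell$. There are at most $s(s+1)=h-1$ signatures, so by Lemma~\ref{lem:chain} there are at most $h-1$ different ends.
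\end{proof}

\subsection{Pass to three values of each index}

Let $\lambda$ be any function from the columns of slice $2$ to the levels $1-h,\dots,0$. We shall choose it in Section~\ref{sec:hex}, using only the first pass.

\begin{prop}\label{prop:pass2}
We can choose three values for each address, with $1,2,3$ for the slice, so that the following holds. Call a vertex or column \emph{kept} if all its indices take chosen values.
\begin{enumerate}
\item The order of two kept vertices depends only on their types and on how their values compare at each address they share.
\item The colour of a regular edge between kept vertices depends only on the types of its ends.
\item On the kept columns of slice $2$, the value of $\lambda$ depends only on the shape.
\end{enumerate}
\end{prop}

\begin{proof}
Take a $2$-element subset of $[N]$ for each address other than that of the slice. Consider the roots $r_\ell$, together with the vertices of slices $1,2,3$ whose other indices all lie in these subsets. Name each of them by its type, its slice, and whether each index takes the smaller or the larger value. Classify the choice of subsets by the order and edge colours on these named vertices, and by the values of $\lambda$ on the corresponding columns. The number of classes does not depend on $N$.

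Apply Theorem~\ref{thm:ramsey}, and discard the largest element of each $4$-element set. Two kept vertices use at most two values at any address. Where they use just one, we complete it to a pair with the discarded element. Hence (3) holds, and (1) and (2) hold once the slice numbers are fixed. Proposition~\ref{prop:pass1} deals with the slice numbers.
\end{proof}

Fix an address $\alpha$. The kept vertices having this address fall into triples that differ only at $\alpha$. We list each triple by increasing value, and call it an \emph{$\alpha$-sequence}. By Proposition~\ref{prop:pass2}, the $\alpha$-sequences form a homogeneous family, the direction of each depends only on $\alpha$ and its type, and every kept vertex without the address $\alpha$ is external.

Let $x$ be a kept column, let $j\in[L]$, and let $\ell\le L$ be a level. By Fact~\ref{fact:regular} and Proposition~\ref{prop:pass2}, the $\alpha_j(x)$-sequences through
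\[
(\ell,x),\ (\ell+1,x),\ \dots,\ (L+j,x)
\]
form a chain, whose end is the root of the $j$-part of $x$. We call it the \emph{$j$-chain from $(\ell,x)$}. Its signature depends only on $j$, $\ell$ and the shape of $x$.

\begin{defn}
A column is \emph{central} if each of its indices takes the middle one of its three chosen values. For a central column $x$ and $1\le j\le L+1$, let $Z(j,\ell,x)\in\{+,-\}$ be the direction of the $\alpha_j(x)$-sequence through $(\ell,x)$.
\end{defn}

Central columns lie in slice $2$, and $Z(L+1,\ell,x)=D((\ell,x))$.

\subsection{Properties of \texorpdfstring{$Z(j,\ell,x)$}{Z}}

\begin{lem}\label{lem:persist}
Let $x$ be central, $j\in[L]$ and $\ell\le L$. If $Z(j,\ell,x)=Z(j,\ell+1,x)$, then $Z(j+1,\ell,x)=Z(j+1,\ell+1,x)$.
\end{lem}

\begin{proof}
Obtain $\bar x$ from $x$ by lowering $i_{j+1}(x)$ to its smallest chosen value. Let $A,B,\bar A,\bar B$ be the $\alpha_j(x)$-sequences through $(\ell,x)$, $(\ell+1,x)$, $(\ell,\bar x)$, $(\ell+1,\bar x)$ respectively.

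The columns $x$ and $\bar x$ have the same shape and lie in different $j$-parts. So the $j$-chains from $(\ell,x)$ and $(\ell,\bar x)$ have the same signature and different ends. Lemma~\ref{lem:chain} gives $A\not\approx\bar A$.

By hypothesis $(A,B)$ is a bundle, and so is $(\bar A,\bar B)$ since the types are the same. Thus $A\approx B$ and $\bar A\approx\bar B$. By Proposition~\ref{prop:inter}(b) and (c), we have $(\ell,\bar x)\prec(\ell,x)$ exactly when $(\ell+1,\bar x)\prec(\ell+1,x)$. This is the required equality.
\end{proof}

The parent edges allow us to prescribe one sign at every depth.

\begin{lem}\label{lem:select}
There is a central column $x$ with $Z(j,j,x)=+$ for all $j\in[L]$.
\end{lem}

\begin{proof}
Call a block \emph{central} if it contains a central column. We prove by induction on $j$ that every central $j$-block contains a central column $x$ with $Z(t,t,x)=+$ for all $1\le t\le j$. This is trivial for $j=0$, and for $j=L$ it gives the lemma.

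Let $j\ge1$, and identify a given central $j$-block with $Y_j$. Let $\alpha$ be the common value of $\alpha_j$ on the block, and let $i$ be the middle chosen value at $\alpha$. For $k=1,\dots,K$ in turn, apply the induction hypothesis to the $(j-1)$-block
\[
\{(k,i,y_1,\dots,y_{k-1},y):y\in Y_{j-1}\},
\]
and call the resulting column $u_k=(k,i,y_1,\dots,y_k)$. This $(j-1)$-block is central, because $y_1,\dots,y_{k-1}$ occupy the same addresses as they do in the central column $u_{k-1}$.

Now $\pi_j(u_k)=u_{k-1}$ for $k\ge2$. So the $\alpha$-sequences through $(j,u_1),\dots,(j,u_K)$ are each related to the next. Suppose that all of them have direction $-$. Then they all interleave. The $j$-chains from these $K$ vertices have length $L$, and $K>s(s+1)^L$, so two have the same signature. Their ends differ, since the $u_k$ lie in different $j$-parts. This contradicts Lemma~\ref{lem:chain}. Hence $Z(j,j,u_k)=+$ for some $k$, and we take $x=u_k$.
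\end{proof}

\section{The Hexagonal Grid}\label{sec:hex}

Let $H$ be the subgraph induced by the main vertices of slice $2$ on levels $1-h,\dots,0$. It includes all the columns of the slice, kept or not. Thus $H$ is a rectangular grid with $h$ rows and one diagonal in each square, which is the adjacency graph of a Hex board. The first two lemmas of this section use only Proposition~\ref{prop:pass1}. The proof of the first follows a boundary, as in Gale's proof of the Hex theorem \cite{gale}.

\begin{lem}\label{lem:wall}
There is a path $W$ in $H$, from the first column to the last, such that each edge $ab$ of $W$ lies in a triangular face $abc$ with $D(a)=D(b)\ne D(c)$.
\end{lem}

\begin{proof}
Let $U$ be the set of vertices joined to level $0$ by a path of $H$ on which $D$ is constant. It contains level $0$, and by Lemma~\ref{lem:short} it misses level $1-h$. Call an edge of $H$ a \emph{door} if exactly one of its ends is in $U$. Then $D$ differs on the two ends of a door, and every triangular face has no doors or two.

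Enter $H$ through a door on its boundary, and leave each triangle by its other door until the boundary is reached again. This pairs up the boundary doors. None of them lies along level $0$ or level $1-h$, and the first column contains an odd number. So some door in the first column is paired with a door in the last.

Consider two consecutive doors on this route. Either they share their end in $U$, or they have different ends $a,b\in U$ and share an end $c\notin U$. In the second case $abc$ is a face with $D(a)=D(b)\ne D(c)$. So the ends in $U$ trace a walk of suitable edges from the first column to the last, and this walk contains the required path.
\end{proof}

An edge $ab$ \emph{passes over} a vertex $z$ if $a\prec z\prec b$.

\begin{lem}\label{lem:cut}
At most $13s^3$ edges of $W$ pass over any one vertex.
\end{lem}

\begin{proof}
Suppose that more than $13s^3$ pass over $z$. For each such edge $ab$, with $a\prec b$, take a face $abc$ from Lemma~\ref{lem:wall} and record the colours of $ab$, $ac$ and $bc$. Different edges give different faces, since $ab$ is the only edge of $abc$ on which $D$ is constant. Some fourteen faces have the same record. A triangular face of $H$ meets at most twelve others, so two of these, $abc$ and $a'b'c'$, are disjoint.

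The edges $ab$ and $a'b'$ have the same colour and both pass over $z$. So they nest, say $a\prec a'\prec b'\prec b$. Let $A$ be the sequence through $a$ from Proposition~\ref{prop:pass1}. The sequence through $b$ forms a bundle with $A$, so both $a$ and $b$ lie between $a_1$ and $a_3$. As $D$ is constant on $W$, the sequences through $c$ and $c'$ have the opposite direction to $A$. Hence neither $c$ nor $c'$ lies between $a_1$ and $a_3$, and so neither lies between $a$ and $b$.

Crossing depends only on the cyclic order of the vertices. This order is $a,a',b',b,c,c'$ or $a,a',b',b,c',c$. In the first case $ac$ crosses $a'c'$, and in the second $bc$ crosses $b'c'$. Either way two edges of the same colour cross.
\end{proof}

For each column $x$ of slice $2$, let $w(x)$ be the first vertex of $W$ in that column. An edge of $H$ moves by at most one column, so these vertices exist and occur along $W$ in the order of their columns. We now let $\lambda(x)$ be the level of $w(x)$, and use this function in Proposition~\ref{prop:pass2}.

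\begin{lem}\label{lem:few}
For every central column $x$, the list $Z(L,0,x),Z(L-1,0,x),\dots,Z(1,0,x)$ has at most $13s^3+h-1$ sign changes.
\end{lem}

\begin{proof}
Put $\ell=\lambda(x)$. For $j\in[L]$, obtain $x_j$ from $x$ by lowering $i_j(x)$ to its smallest chosen value. These columns lie in slice $2$ and satisfy
\[
x_L<x_{L-1}<\dots<x_1<x .
\]
They have the shape of $x$, so $w(x_j)=(\ell,x_j)$. Thus $w(x_j)\prec w(x)$ exactly when $Z(j,\ell,x)=+$.

If $Z(j,\ell,x)\ne Z(j-1,\ell,x)$, then the subpath of $W$ from $w(x_j)$ to $w(x_{j-1})$ has its ends on opposite sides of $w(x)$. It does not contain $w(x)$, so one of its edges passes over $w(x)$. These subpaths are edge-disjoint. By Lemma~\ref{lem:cut}, the list $Z(L,\ell,x),\dots,Z(1,\ell,x)$ has at most $13s^3$ sign changes.

For any level $m<0$, Lemma~\ref{lem:persist} shows that the product $Z(j,m,x)Z(j,m+1,x)$ changes sign at most once as $j$ varies. So the numbers of sign changes on adjacent levels differ by at most one. Level $0$ is at most $h-1$ steps from level $\ell$.
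\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The queue layout of $G$ is given in Proposition~\ref{prop:queueG}. Suppose that $G$ has an $s$-stack layout, and make the two passes as above. Take the column $x$ of Lemma~\ref{lem:select}, and write $Z(j,\ell)$ for $Z(j,\ell,x)$.

For $1\le j\le L+1$, let $\sigma_j$ be the number of sign changes in
\[
+,\ Z(L+1,0),\ Z(L,0),\ \dots,\ Z(j,0),
\]
and let $\rho_j$ be the number of sign changes in
\[
Z(j,0),\ Z(j,1),\ \dots,\ Z(j,j).
\]
Put $\Phi_j=\sigma_j+\rho_j$. We need three observations.
\begin{enumerate}
\item $\Phi_{L+1}\ge R$. The levels $1,\dots,L$ split into $R$ runs of $h$ consecutive levels, and by Lemma~\ref{lem:short} the sign $Z(L+1,\ell)$ changes within each run.
\item $\Phi_j\ge\Phi_{j+1}-1$ for $j\in[L]$. Clearly $\sigma_j\ge\sigma_{j+1}$. By Lemma~\ref{lem:persist}, every change counted by $\rho_{j+1}$ gives one counted by $\rho_j$, except possibly the change between levels $j$ and $j+1$.
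\item $\Phi_j$ is even for $j\in[L]$. Joined together, the two lists run from $+$ to $Z(j,j)=+$.
\end{enumerate}
Since $R$ is even, downward induction gives $\Phi_j\ge R$ for every $j$. As $\rho_1\le1$, we get $\sigma_1\ge R-1$. Deleting the first two terms of the list for $\sigma_1$ removes at most two changes. So $Z(L,0),\dots,Z(1,0)$ has at least $R-3\ge13s^3+h$ sign changes, contrary to Lemma~\ref{lem:few}.
\end{proof}

\section{Maximum degree six}\label{sec:six}

This section does not use the notation of Sections~\ref{sec:notation}--\ref{sec:main}.

\begin{defn}
A \emph{triple system} consists of nonempty finite linearly ordered sets $V$ and $T$, and three strictly increasing maps $f_1,f_2,f_3\colon T\to V$. We call $\tau\in T$ a \emph{triple}, with vertices $f_1(\tau),f_2(\tau),f_3(\tau)$. The \emph{incidence graph} is the bipartite multigraph on $V\sqcup T$ with an edge $(\tau,i)$ from $\tau$ to $f_i(\tau)$ for each $\tau$ and $i$. If it has no parallel edges, the \emph{graph of the system} is the graph on $V$ obtained by placing a triangle on each triple.
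\end{defn}

Each vertex lies in at most three triples. We want almost as many triples as vertices, and no short cycles in the incidence graph. To get them we truncate the standard homology cover.

\begin{lem}\label{lem:girth}
For every $g$ and every $\varepsilon>0$ there is a triple system with $|T|\ge(1-\varepsilon)|V|$ whose incidence graph has no cycle of length at most $g$.
\end{lem}

\begin{proof}
Start with $|V|=|T|=1$, where the incidence graph has girth $2$. It suffices to show how to double the girth while changing $|T|/|V|$ by an arbitrarily small amount.

Let $E$ be the edge set of the incidence graph, and let $\mathbf 1_e\in\mathbb Z^E$ be the unit vector of $e\in E$. For a large integer $m$, put
\[
V'=V\times[m+1]^E,\qquad T'=T\times[m]^E,\qquad f'_i(\tau,z)=\bigl(f_i(\tau),\,z+\mathbf 1_{(\tau,i)}\bigr).
\]
Order $V'$ and $T'$ lexicographically, using one fixed order on $E$. Each $f'_i$ is strictly increasing. The ratio of triples to vertices is multiplied by $(m/(m+1))^{|E|}$, which tends to $1$.

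The projection from the new incidence graph to the old one is injective on the edges at each node. So a cycle projects to a closed walk that never uses the same edge twice in succession, and the edges of this walk contain a cycle. The coordinate $z_e$ changes only when the walk uses $e$, and then it changes by $\pm1$. Hence each edge of the walk is used at least twice, and the girth is at least doubled.
\end{proof}

The next proof plays an edge count against large girth. Alon, Ding, Oporowski and Vertigan \cite{adov} used such a count to find large monochromatic components in $2$-coloured graphs of degree $6$. We apply it to intervals of a stack layout.

\begin{lem}\label{lem:sixlower}
Put $k=2000s^6$ and $\varepsilon=1/(20s)$. Suppose that a triple system has $|T|\ge(1-\varepsilon)|V|$, and that its incidence graph has no cycle of length at most $6k^2$. Then its graph has stack number greater than $s$.
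\end{lem}

\begin{proof}
Put $n=|V|$. The incidence graph has $3|T|\ge n+|T|$ edges, so it contains a cycle, and therefore $n\ge k$. Suppose that there is an $s$-stack layout. Cut its order into $p\le2n/k$ \emph{intervals}, each with at most $k$ vertices. For $i=1,2,3$, let $t_i$ be the number of triples meeting exactly $i$ intervals.

Let $Q$ be the graph on the intervals in which two are adjacent if some edge joins them. Each stack contributes a non-crossing, hence outerplanar, subgraph of $Q$. So any $q\ge1$ intervals span fewer than $2sq$ edges of $Q$. Repeatedly removing a vertex of least degree gives an acyclic orientation of $Q$ with all out-degrees at most $4s$.

\medskip\noindent\emph{Triples meeting three intervals.}
The orientation shows that $Q$ has at most $\binom{4s}{2}p\le8s^2p$ triangles. Fix one, with intervals $A,B,C$ from left to right. Let $abc$ and $a'b'c'$ be disjoint triples on it, with $a\prec a'$ in $A$, with $b,b'\in B$ and with $c,c'\in C$.

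Suppose that their corresponding edges have the same colours. As $ab$ does not cross $a'b'$, we have $b'\prec b$. Likewise $c'\prec c$. But then $b'c'$ crosses $bc$. So triples on $A,B,C$ with the same three colours pairwise intersect. A triple meets at most six others, so there are at most $7s^3$ triples on $A,B,C$. Hence
\begin{equation}\label{eq:t3}
t_3\le56s^5p\le112s^5n/k .
\end{equation}

\medskip\noindent\emph{Clusters.}
A \emph{cluster} is a component of the subgraph induced by an interval. Let $\gamma(B)$ be the number of clusters in the interval $B$, and let $\gamma$ be the total number.

A cluster, together with the triples having at least two vertices in it, induces a connected subgraph of the incidence graph. A cycle in it would have length at most $2k$, so this subgraph is a tree. Its triples have degree at least $2$, so it has fewer than $2k$ nodes. These $\gamma$ trees are disjoint. Together they have $n+t_1+t_2$ nodes and $3t_1+2t_2$ edges. Thus $\gamma=n-2t_1-t_2$, and
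\begin{equation}\label{eq:clusters}
\gamma+t_1=n-|T|+t_3\le\varepsilon n+t_3 .
\end{equation}

\medskip\noindent\emph{Triples meeting two intervals.}
Such a triple has exactly one incidence edge leaving its tree. This edge joins the trees of two clusters in adjacent intervals, and we call it a \emph{link}.

Fix an interval $B$, and consider the links between $B$ and its in-neighbours in $Q$. There are at most $3k$, since their triples all meet $B$. Viewed as edges between clusters, they form a forest. Indeed, a cycle of them, even of length two, would give a cycle of length at most $3k\cdot2k$ in the incidence graph. So their number is at most $\gamma(B)+\sum_{A\to B}\gamma(A)$. Summing over $B$ gives
\begin{equation}\label{eq:t2}
t_2\le(4s+1)\gamma .
\end{equation}

By \eqref{eq:t2}, \eqref{eq:clusters} and \eqref{eq:t3}, in that order,
\[
|T|\le(4s+1)(\gamma+t_1)+t_3\le5s\varepsilon n+6st_3\le\frac n4+\frac{672}{2000}\,n<0.6\,n .
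\]
This contradicts $|T|\ge(1-\varepsilon)n\ge0.95\,n$.
\end{proof}

Theorem~\ref{thm:six} follows from Lemmas~\ref{lem:girth} and~\ref{lem:sixlower}, together with Proposition~\ref{prop:queuesix} below.

\section{The graphs have queue number at most 3}\label{sec:queue}

\begin{prop}\label{prop:queueG}
The graph $G$ of Section~\ref{sec:notation} has a $3$-queue layout in which one queue is a matching.
\end{prop}

\begin{proof}
We list the vertices in layers, one for each level, in increasing order of level. Layer $\ell$ starts with $r_\ell$. Next come the twins $(\ell,x)'$ in column order, and then the main vertices $(\ell,x)$ in column order. For each $j$-part $P$, we insert $r_P$ in layer $L+j$, immediately before the main vertices whose columns lie in $P$.

\medskip\noindent\emph{First queue: vertical and diagonal edges.}
These edges join consecutive layers, so two of them can nest only if they start in the same layer. Suppose that they start at $(\ell,x)$ and $(\ell,y)$ with $x<y$. The first ends in a column at most $y$, and the second ends in a column at least $y$. So they do not nest.

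\medskip\noindent\emph{Second queue: horizontal, parent and fan edges.}
Each of these edges stays within one layer. The edges at $r_\ell$ share an end, and lie before all the other edges of this queue in layer $\ell$. Those other edges are of a single kind. If $\ell\le0$, they join consecutive vertices. If $\ell\in[L]$, they are parent edges, which do not nest by Fact~\ref{fact:order}. If $\ell>L$, they form stars on disjoint intervals.

\medskip\noindent\emph{Third queue: matching edges.}
These edges are pairwise disjoint, and each stays within one layer. The twins and the main vertices of a layer appear in the same order, so no two of them nest.
\end{proof}

\begin{rem*}
Reversing the order of the twins in each layer turns the matching into a stack and preserves the other two queues. So $G$ also has a mixed layout with two queues and one stack.
\end{rem*}

\begin{prop}\label{prop:queuesix}
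The graph of a triple system has a layout with three strict queues.
\end{prop}

\begin{proof}
Use the given order on $V$. For each of the three pairs $i<j$, take the edges $f_i(\tau)f_j(\tau)$ with $\tau\in T$. Both the left end $\min(f_i(\tau),f_j(\tau))$ and the right end $\max(f_i(\tau),f_j(\tau))$ increase strictly with $\tau$. So these edges form a strict queue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Put $a=n$ and $b=2n^2$, and place the vertex $(x,y,z)$ at the integer
\[
z+a(x-z)+b(y-z).
\]
This integer determines $z$ by reduction modulo $n$. It then determines $(x-z)+2n(y-z)$, and hence $x$ and $y$, because $|x-z|<n$. So the positions are distinct. The length of an edge depends only on its direction:
\[
\begin{array}{c|cc|cc|cc}
\text{direction}&e_1&e_2+e_3&e_2&e_1+e_3&e_1+e_2&e_3\\ \hline
\text{length}&a&a-1&b&b-1&a+b&a+b-1
\end{array}
\]
The lengths of two nested edges differ by at least $2$. So each of the three pairs of directions in the table forms a queue. The second statement follows from Theorem~\ref{thm:known}(a), with $n$ a sufficiently large constant multiple of $s^3$.
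\end{proof}

\section{Open Problems}

The question from \cite{leung} is now separated from Theorem~\ref{thm:main} by one matching. In our proof that matching is used only for Lemma~\ref{lem:short}.

\begin{problem}
Is there a constant bounding the stack number of every graph with a $2$-queue layout?
\end{problem}

The parent and fan edges give the graphs of Theorem~\ref{thm:main} very large degrees, and the graphs of Theorem~\ref{thm:six} are far larger than those of Theorem~\ref{thm:poly}. We do not know whether the three results can be combined.

\begin{problem}
Does Theorem~\ref{thm:main} hold for graphs of bounded maximum degree?
\end{problem}

\begin{problem}
Can the graphs in Theorem~\ref{thm:six} be chosen with a number of vertices polynomial in $s$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{coop} R. Aharoni, E. Berger, M. Chudnovsky, F. Havet and Z. Jiang. Cooperative colorings of trees and of bipartite graphs. \emph{Electronic Journal of Combinatorics} 27 (2020).

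\bibitem{adov} N. Alon, G. Ding, B. Oporowski and D. Vertigan. Partitioning into graphs with only small components. \emph{Journal of Combinatorial Theory, Series B} 87 (2003), 231--243.

\bibitem{dehmw} V. Dujmovi\'c, D. Eppstein, R. Hickingbotham, P. Morin and D. R. Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica} 42 (2022), 151--164.

\bibitem{three} D. Eppstein, R. Hickingbotham, L. Merker, S. Norin, M. T. Seweryn and D. R. Wood. Three-dimensional graph products with unbounded stack-number. \emph{Discrete \& Computational Geometry} (2023). arXiv:2202.05327.

\bibitem{gale} D. Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{American Mathematical Monthly} 86 (1979), 818--827.

\bibitem{grs} R. L. Graham, B. L. Rothschild and J. H. Spencer. \emph{Ramsey Theory}, second edition. Wiley, 1990.

\bibitem{hlr} L. S. Heath, F. T. Leighton and A. L. Rosenberg. Comparing queues and stacks as machines for laying out graphs. \emph{SIAM Journal on Discrete Mathematics} 5 (1992), 398--412.

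\bibitem{hs} P. Hlin\v{e}n\'y and A. Straka. Stack and queue numbers of graphs revisited. \emph{Proceedings of EUROCOMB'23} (2023), 601--606. arXiv:2303.10116.

\bibitem{leung} Y. H. A. Leung. Graphs with queue number three and unbounded stack number. arXiv:2303.15660 (2023).

\bibitem{wood} D. R. Wood. Queue layouts of graph products and powers. \emph{Discrete Mathematics and Theoretical Computer Science} 7 (2005), 255--268.

\end{thebibliography}
\end{document}
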